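# Short constructions of the higher-dimensional Schwarz and Scherk hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choe and Hoppe constructed periodic minimal hypersurfaces generalizing Schwarz's P-surface (in $\mathbb R^4$), Schwarz's D-surface and Scherk's second surface (in $\mathbb R^n$). We give short proofs of all three results. The P-hypersurface has an explicit equation, and its minimality is a trigonometric identity. The other two follow from one reflection lemma and one quadric barrier. The original statements need two corrections: the hypersurfaces are singular when $n\ge4$, and the topology stated for the P-hypersurface is impossible. We prove that both corrections are necessary and determine the singular sets.

## 1. Results

### Previous work

In $\mathbb R^3$ these surfaces are due to Schwarz and Scherk, and the saddle towers with $2k$ ends to Karcher [K]. Pacard [P] constructed higher-dimensional Scherk hypersurfaces with four nearly parallel ends by gluing. The three theorems below correspond to Theorems 1.1, 2.1 and 3.1 of Choe and Hoppe [CH], and I know no other proofs of them. All references to [CH] are to the arXiv text.

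The equation used in Section 2 is known. Hoppe [H, §II] lists its type among the separable minimal hypersurfaces of $\mathbb R^4$. Tkachev [T], who found this hypersurface in 2008, describes its singularities, symmetries and homology. He lists the hypersurfaces of [CH] among those with no explicit formula.

### Statements

A *complete embedded minimal hypersurface with singular set $Z$* will mean a closed connected set $\Sigma\subset\mathbb R^n$ such that:

- $\Sigma\setminus Z$ is an embedded analytic hypersurface of zero mean curvature, dense in $\Sigma$;
- $\Sigma$ is not a $C^1$ hypersurface at any point of $Z$;
- $\Sigma$ has locally finite area and is stationary in all of $\mathbb R^n$.

Below, $Z$ is always a locally finite union of $(n-4)$-planes. It is empty when $n=3$.

**Theorem P.** *There is a complete embedded minimal hypersurface $\Sigma_P\subset\mathbb R^4$ with the following properties.*

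*(a) It has period $4$ in each coordinate direction.*

*(b) It divides $\mathbb R^4$ into two congruent labyrinths.*

*(c) Through each point of $2\mathbb Z^4$ pass three mutually orthogonal planes lying in $\Sigma_P$.*

*(d) Its image $\Sigma_P'$ in $T^4=\mathbb R^4/4\mathbb Z^4$ is the common boundary of two regions. Each is diffeomorphic to an open tubular neighbourhood of a four-leaved rose in $\mathbb R^4$, and so has free fundamental group of rank four.*

*The singular points of $\Sigma_P'$ are the six permutations of $(1,1,-1,-1)$.*

**Theorem D.** *For every $n\ge3$ there is a complete embedded minimal hypersurface $\Sigma_D\subset\mathbb R^n$, with period $2$ in each coordinate direction, which contains all the $(n-2)$-planes*
$$\{y_i=\text{an odd integer},\ \ y_j=\text{an even integer}\},\qquad i\ne j.$$
*In particular, after translation by $(0,1,\dots,1)$ it contains $n-1$ such planes through each point with odd integer coordinates. Before this translation, its singular points are those with at least two even and at least two odd integer coordinates.*

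**Theorem S.** *Let $n\ge3$, $k\ge2$ and $a_1,\dots,a_{n-2}>0$. Let $\ell_1,\dots,\ell_k\subset\mathbb R^2$ be lines through $0$ at equal angles $\pi/k$. There is a complete embedded minimal hypersurface $\Sigma_S\subset\mathbb R^2\times\mathbb R^{n-2}$ with the following properties.*

*(a) It is asymptotic to the hyperplanes $\Pi_i=\ell_i\times\mathbb R^{n-2}$. More precisely, a point of either $\Sigma_S$ or $\bigcup\Pi_i$ at distance $r$ from $\{0\}\times\mathbb R^{n-2}$ is within $O(1/r)$ of the other set.*

*(b) It has period $2a_j$ in the $j$th coordinate $y_j$ of $\mathbb R^{n-2}$.*

*(c) It contains $\ell_i\times\{y:y_j\in a_j\mathbb Z\}$ for all $i,j$.*

*Its singular points are the points $(0,y)$ with $y_j\in a_j\mathbb Z$ for at least two indices $j$.*

### The two corrections

The hypersurfaces are those of [CH], in all the dimensions and for all the parameters treated there. Two assertions of [CH] are omitted because they are false, as Section 6 proves.

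1. In [CH] the hypersurfaces are said to be analytic everywhere. For $n\ge4$ the planes they contain rule this out.
2. Theorem 1.1(d) of [CH] says that $\Sigma_P'$ itself is diffeomorphic to the smooth boundary of a tube around the rose, and has free fundamental group. This contradicts part (c) of the same theorem. Part (d) above replaces it. The stated topology belongs to nearby level hypersurfaces (Section 2).

Every other assertion of the three theorems is proved here.

### What is new

Besides the corrections, there are three simplifications.

- For P, [CH] analyses a polyhedron, solves a Dirichlet problem, assembles the pieces and invokes a removable singularity theorem. We observe that the result is the explicit hypersurface of [H, T]. The proof then needs no existence theory for partial differential equations.
- For D and S we keep the Dirichlet problems of [CH]. One lemma replaces the two gluing arguments and the removable singularity theorem.
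- For S, a hyperboloid replaces the two barriers of [CH], a higher-dimensional catenoid and a piecewise linear function. It gives convergence, boundary values and asymptotics at once. The barriers of [CH] give only bounded distance from the hyperplanes.

## 2. Proof of Theorem P

Let $\varphi$ be the angle of a pendulum released from the horizontal:
$$\varphi''=-\kappa^2\sin\varphi,\qquad \varphi(1)=\pi/2,\qquad\varphi'(1)=0,$$
with $\kappa>0$ chosen so that the least period is $4$. Then $\varphi$ is analytic, odd and increasing on $[-1,1]$, and
$$\varphi(s+2)=-\varphi(s),\qquad \varphi'^2=2\kappa^2\cos\varphi .$$
Its critical points are the odd integers, and they are nondegenerate. Write $\varphi_i=\varphi(x_i)$ and put
$$f=\varphi_1+\varphi_2+\varphi_3+\varphi_4,\qquad \Sigma_P=\{f=0\}.$$

**Minimality.** Where $\nabla f\neq0$, the mean curvature of a level set, multiplied by $|\nabla f|^3$, is
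$$|\nabla f|^2\Delta f-\nabla^2f(\nabla f,\nabla f)=\sum_{i\ne j}\varphi_i''\varphi_j'^2=-2\kappa^4\sum_{i<j}\sin(\varphi_i+\varphi_j).$$
When $f=0$, the six terms cancel in complementary pairs.

**Singular points.** On $T^4$, $f$ is a Morse function with critical points $(\pm1,\pm1,\pm1,\pm1)$. A point with $j$ plus signs has index $j$ and value $(j-2)\pi$. So $\Sigma_P'$ is analytic except at the six points with $j=2$. By the Morse lemma it is a cone over a torus near each of them. Stationarity across these points is checked in Section 6.

The coordinates $\varphi_i$ identify $\Sigma_P\cap[-1,1]^4$ with a hyperplane section of a cube that meets every facet. Reflection in the facets preserves $f$, so $\Sigma_P$ is connected.

**(a)** This is immediate.

**(b)** Translation by $(2,2,2,2)$ exchanges $\{f<0\}$ and $\{f>0\}$. Moving each coordinate to a nearest point of $-1+4\mathbb Z$ does not increase $f$. The resulting lattice points are joined by coordinate lines on which $f\le-\pi$. Hence $\{f<0\}$ is connected.

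**(c)** Since $\varphi$ is odd, $\Sigma_P$ contains the three planes $\{x_1+x_j=x_l+x_m=0\}$, where $\{j,l,m\}=\{2,3,4\}$. These are the coordinate planes of the orthogonal triple
$$v_1=(1,1,-1,-1),\qquad v_2=(1,-1,1,-1),\qquad v_3=(1,-1,-1,1).$$
For $q\in\mathbb Z^4$, the isometry $x_i\mapsto 2q_i+(-1)^{q_i}x_i$ preserves $f$ and carries $0$ to $2q$.

**(d)** Let $-\pi<\tau<0$. Below level $\tau$ there are one minimum and four critical points of index $1$. By Morse theory [M], $\{f\le\tau\}\subset T^4$ is a $4$-ball with four $1$-handles attached. It is orientable, so it is diffeomorphic to a closed tube around a four-leaved rose in $\mathbb R^4$. Thus $\{f=\tau\}$ has the topology stated in [CH].

There is no critical value in $(-\pi,0)$, so $\{f<0\}$ is diffeomorphic to the open tube $\{f<\tau\}$. By (b), so is $\{f>0\}$. Both have boundary $\Sigma_P'$, because $f$ has no local extremum at level $0$. ∎

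**Remark (not used in the proofs).** This is the hypersurface of [CH]. Theirs is the orbit of a minimal graph $\Sigma_0$ over a convex domain, under the group generated by coordinate permutations, $-\mathrm{id}$ and the reflections in $x_i=\pm1$. The boundary of $\Sigma_0$ consists of the six triangles joining $0$ and $(2,0,0,0)$ to the sides of the triangle $v_1v_2v_3$.

The same group preserves $\Sigma_P$, and the images of
$$Y=\{|x_i|\le\min(x_1,2-x_1)\text{ for }i=2,3,4\}$$
cover $\mathbb R^4$. Since $\varphi$ is odd and increasing on $[-1,1]$, we have $\Sigma_P\cap\partial Y=\partial\Sigma_0$. A minimal graph over a convex domain is the only compact minimal hypersurface with its boundary, by the classical argument of sliding the graph vertically. Hence $\Sigma_P\cap Y=\Sigma_0$.

## 3. A reflection lemma

A *solution* is a $C^2$ function satisfying the minimal surface equation
$$\mathcal Mu:=(1+|Du|^2)\Delta u-D^2u(Du,Du)=0 .$$
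Solutions are analytic. We use two standard facts.

**Existence.** On a bounded convex domain, any continuous boundary values are attained by a solution continuous on the closure. See [JS], and [Mi] or [G, Chs. 14–15] for domains with corners.

**Comparison** [GT, Chs. 3 and 10]. Let $u,v$ be $C^2$ in a bounded domain and continuous on its closure. If $\mathcal Mu\ge0\ge\mathcal Mv$ inside and $u\le v$ on the boundary, then $u\le v$. The difference of two solutions obeys the strong maximum principle, and so does any directional derivative of a solution.

By exhaustion, comparison also holds on unbounded domains when $\limsup(u-v)\le0$ at infinity. A locally uniform limit $u$ of solutions is a solution: on a small ball, compare the approximants with the solution having the boundary values of $u$.

**Setting.** Let $C\subset\mathbb R^n$ be a cube, or the product of a box with a planar wedge of angle $\pi/k$. Let $W$ be the group generated by the reflections in the facets of $C$, and let $W^+$ be its orientation-preserving subgroup. The group $W$ is a product of finite or infinite dihedral groups acting on the factors. Hence:

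- the images of $C$ tile $\mathbb R^n$ locally finitely;
- each orbit meets $C$ exactly once;
- the stabilizer $W_p$ of $p\in C$ is generated by the reflections in the facets through $p$.

Divide the facets into two families, with unions $A$ and $B$, so that facets of different families meet only at right angles. Put $\Gamma=A\cap B$. Let $\Gamma_*$ be the set of points lying on at least two facets of each family.

**Lemma.** *In some orthonormal coordinates $(\xi,t)$, let $S\subset C$ be the graph of a function $u$ that is continuous on the projection of $C$ and is a solution in its interior. Put $\psi=t-u(\xi)$, and assume:*

1. *$\psi<0$ on $A\setminus\Gamma$, $\ \psi=0$ on $\Gamma$, and $\psi>0$ on $B\setminus\Gamma$.*
2. *If $E$ is the only facet of its family through $p\in\Gamma$, then the derivative of $\psi$ normal to $E$ does not change sign in $\operatorname{int}C$ near $p$.*

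*Then $\Sigma=W^+S$ is closed, contains $W\Gamma$, and is an embedded analytic minimal hypersurface outside $W\Gamma_*$.*

The last step of the proof is the classical argument for Schwarz reflection of harmonic functions.

*Proof.* Local finiteness shows that $\Sigma$ is closed. Each point of $\Gamma$ is fixed by a reflection, so $W\Gamma=W^+\Gamma\subset\Sigma$. We have $\Sigma\cap C=S$ and $S\cap\partial C=\Gamma$. It therefore remains to examine $\Sigma$ near a point $p\in\Gamma\setminus\Gamma_*$.

Take $E$ as in (2). The other facets through $p$ are orthogonal to $E$. Choose orthonormal coordinates $(\eta,s)$ centred at $p$ in which, locally,
$$C=K\times[0,\infty),\qquad E=K\times\{0\},$$
where $K$ is a chamber of a finite reflection group $G$ of $\mathbb R^{n-1}$. After changing the sign of $\psi$ if necessary, (1) says that near $p$
$$\psi<0\text{ on }\operatorname{int}K\times\{0\},\qquad \psi=0\text{ on }\partial K\times\{0\},\qquad\psi>0\text{ on }\partial K\times(0,\infty).$$
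Choose a small $\delta>0$, and then a small ball $U$ about $0$ such that $\psi>0$ on $(K\cap U)\times\{\delta\}$.

The function $\partial_s\psi$ is a constant plus a directional derivative of $u$. By (2) and the strong maximum principle, it is positive on $(\operatorname{int}K\cap U)\times(0,\delta)$. So for each $\eta\in K\cap U$, the function $\psi(\eta,\cdot)$ has exactly one zero $g(\eta)$ in $[0,\delta]$. The function $g$ vanishes on $\partial K$. It is continuous because its graph is closed, and it is a solution in the interior by the implicit function theorem.

The elements of $W_p\cap W^+$ are the maps $(\eta,s)\mapsto(\gamma\eta,(\det\gamma)s)$ with $\gamma\in G$. Hence near $p$, $\Sigma$ is the graph of the continuous extension of $g$ defined by
$$g(\gamma\eta)=(\det\gamma)\,g(\eta).$$
On a smaller concentric ball, let $\tilde g$ be the solution with the boundary values of $g$. By uniqueness, $\tilde g$ has the same symmetry, so it vanishes on $\partial K$. Comparison gives $\tilde g=g$ on the part of the ball in $K$, and symmetry gives it on the whole ball. Thus $g$ is a solution near $0$. ∎

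In both applications, any two facets are joined by a chain of adjacent facets from alternating families. So $W^+$ is generated by the half-turns about the $(n-2)$-faces in $\Gamma$, and $\Sigma$ is connected.

## 4. Proof of Theorem D

Let $C=[0,1]^n$. Let $A$ be the union of the facets $y_i=0$, and $B$ the union of the facets $y_i=1$. Write $y=\xi+t(1,\dots,1)/\sqrt n$ with $\sum\xi_i=0$. Then $C$ is the region between the graphs $A$ and $B$ of
$$\alpha=-\sqrt n\,\min_i\xi_i,\qquad \beta=\sqrt n\,(1-\max_i\xi_i),$$
over the closure of the bounded convex domain $\Omega=\{\alpha<\beta\}$.

Let $u$ be the solution on $\Omega$ with $u=\alpha=\beta$ on $\partial\Omega$. Compare it with the hyperplanes of the facets, none of which contains $\Gamma$. This gives $\alpha<u<\beta$ in $\Omega$. So $S\subset C$ and (1) holds.

For (2), let $e$ be a positive multiple of a coordinate vector. We claim that $\psi(y+e)\ge\psi(y)$ wherever both sides are defined. The difference depends only on $\xi$, and it is a difference of two solutions on the intersection of $\Omega$ with a translate of $\Omega$. By comparison it suffices to check two cases.

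- If $y\in\Gamma$, then $y+e$ has a coordinate $\ge1$, so it lies on or above $B$. Hence $\psi(y+e)\ge0=\psi(y)$.
- If $y+e\in\Gamma$, then $y$ has a coordinate $\le0$, so it lies on or below $A$. Hence $\psi(y)\le0=\psi(y+e)$.

The Lemma now applies to $\Sigma_D=W^+S$. The group $W^+$ contains the translations by $2\mathbb Z^n$. The set $W\Gamma$ is the union of the planes in Theorem D, and $W\Gamma_*$ is the singular set stated there. Section 6 treats these last points. ∎

## 5. Proof of Theorem S

Use coordinates $(x,t)\in\mathbb R^2$ and $y\in\mathbb R^{n-2}$. Put
$$c=\cot\frac{\pi}{2k}\ge1,\qquad Q=\prod_j[0,a_j],\qquad C=\{t\ge c|x|\}\times Q .$$
Let $A=C\cap\{t=c|x|\}$ and $B=C\cap\{y\in\partial Q\}$. The wedge has angle $\pi/k$, so after a rotation $WA=\bigcup\Pi_i$.

**The barrier.** Let $R=3c^2a_1$, and on $\mathbb R\times Q$ define
$$w=\sqrt{R^2+c^2x^2-2c^2y_1^2}.$$
Then $w\ge 2c^2a_1$, so $|w_{y_1}|=2c^2y_1/w\le1$. Substituting $ww_{ij}=\frac12(w^2)_{ij}-w_iw_j$ into $\mathcal Mw$ gives
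$$w\,\mathcal Mw=-c^2-(1+2c^2)w_x^2+(c^2-1)w_{y_1}^2<0 .$$
Also $0\le w-c|x|\le R^2/(2c|x|)$.

**The graph.** Let $u_b$ be the solution on $[-b,b]\times Q$ with boundary values $c|x|$. Comparison with $\pm cx$ and with $w$ gives $c|x|\le u_b\le w$. For $b'>b$ it follows that
$$|u_{b'}-u_b|\le \frac{R^2}{2cb}$$
on the boundary of $[-b,b]\times Q$, and hence throughout this box. So $u_b$ converges, locally uniformly up to the boundary, to a solution $u$ with
$$u=c|x|\ \text{ on }\mathbb R\times\partial Q,\qquad 0\le u-c|x|\le\frac{R^2}{2c|x|}.\tag{$*$}$$
The strong maximum principle, applied to $u\mp cx$, gives $u>c|x|$ in the interior. So the graph $S$ of $u$ lies in $C$, and (1) holds.

**Condition (2).** We use Alexandrov reflection.

For $\lambda>0$ we have $u(x,y)\ge u(2\lambda-x,y)$ on $\{x\ge\lambda\}$, because by $(*)$ this holds on the boundary and at infinity. Hence $u_x\ge0$ for $x>0$. The derivative of $\psi=t-u$ along the normal $\partial_t-c\,\partial_x$ to the facet $t=cx$ is therefore $1+cu_x>0$ for $x>0$.

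For $0<\lambda<a_j/2$, let $y^\lambda$ be the reflection of $y$ in $\{y_j=\lambda\}$. Then $u(x,y^\lambda)\ge u(x,y)$ on $\{y_j\le\lambda\}$, since by $(*)$ the difference is nonnegative on the boundary and tends to $0$ at infinity. Hence $\partial_{y_j}\psi\le0$ near the facet $y_j=0$.

The remaining facets are treated symmetrically.

**Conclusion.** The Lemma applies to $\Sigma_S=W^+S$. Each point of $A$ is fixed by a reflection, so $W^+A=WA=\bigcup\Pi_i$, and $(*)$ gives (a). The group $W^+$ contains the translations in (b). The set $W\Gamma$ is the union of the planes in (c), and $W\Gamma_*$ is the stated singular set, which we treat next. ∎

## 6. The singular points

### Stationarity

In each case $\Sigma$ has area $O(r^{n-1})$ in balls of small radius $r$, locally uniformly. For $\Sigma_P$ this follows from the Morse lemma.

For the others it suffices to consider a solution $u$ on a convex domain $\Omega$ and a ball centred at $(\xi_0,t_0)$. Multiply $\operatorname{div}(Du/\sqrt{1+|Du|^2})=0$ by the truncation of $u-t_0$ to $[-r,r]$. Integrating over a convex domain $V\Subset\Omega\cap B_r(\xi_0)$ gives
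$$\int_{V\cap\{|u-t_0|<r\}}\sqrt{1+|Du|^2}\ \le\ |V|+r|\partial V|\ \le\ |B_r|+r|\partial B_r|.$$
Letting $V$ exhaust $\Omega\cap B_r(\xi_0)$ proves the bound.

The set $Z$ is a locally finite union of $(n-4)$-planes. So in any compact set, the part of $\Sigma$ within $\varepsilon$ of $Z$ has area $O(\varepsilon^{4-n}\varepsilon^{n-1})=O(\varepsilon^3)$. Cutting off a test vector field in this neighbourhood changes the first variation by $O(\varepsilon^2)$. The first variation of the cut-off field vanishes. Letting $\varepsilon\to0$ shows that $\Sigma$ is stationary.

### The singularities cannot be avoided

Let $n\ge4$, and let $p$ lie in the singular set stated in Theorem D or Theorem S.

- In Theorem D, all $n$ coordinate lines through $p$ lie in the prescribed planes. Indeed, changing one coordinate of $p$ leaves an even and an odd coordinate.
- In Theorem S, the planes in (c) contain the lines through $p$ parallel to $\ell_1$, to $\ell_2$ and to each $y_j$-axis.

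In both cases these directions span $\mathbb R^n$, so they cannot lie in a tangent hyperplane. No set containing the prescribed planes is a $C^1$ hypersurface at $p$. This completes the proofs of the three theorems.

It also shows that the D-hypersurface of [CH] is singular for $n\ge4$, and that no smooth embedded hypersurface satisfies Theorem 3.1(c) of [CH] for $n\ge4$.

### Parts (c) and (d) of [CH, Theorem 1.1] are incompatible

Let $\Sigma'\subset T^4$ be any closed path-connected set containing the image of a $2$-plane. The closure of that image is a translate $T$ of a subtorus of dimension at least two. The map $\pi_1(T)\to\pi_1(T^4)$ is injective and factors through $\pi_1(\Sigma')$. So $\pi_1(\Sigma')$ contains $\mathbb Z^2$ and is not free.
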